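\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\RM}{\mathbb{R}}
\newcommand{\ZM}{\mathbb{Z}}
\newcommand{\SL}{\overline{sl}}

\title{On negative bands and the slice Bennequin inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The slice Bennequin inequality is conjectured to be sharp exactly for
quasipositive knots, and a quasipositive knot always has a quasipositive
braid of minimal index. We show that this picture is unstable.
There are knots of braid index four which are closures of $5$-braids with a
single negative band, but whose $4$-braids need arbitrarily many negative
bands. For these knots the HOMFLY bound is sharp and the slice genus bound
is off by at most two. A similar gap occurs for random $3$-braids.
The conjecture itself is not settled.
\end{abstract}

\maketitle

\section{Introduction}

Give $\RM^3$ the contact form $\alpha=du-p\,dq$ and the orientation
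$\alpha\wedge d\alpha$. A Legendrian knot $l$ has a Bennequin invariant
$tb(l)$ and a Maslov invariant $\mu(l)$. For a knot type $K$, let $\SL(K)$
be the largest value of $tb+|\mu|$ on Legendrian representatives of $K$.
It is also the largest value of $c(\beta)-n$, where $\beta$ is an $n$-braid
whose closure $\hat\beta$ is $K$, and $c$ is the exponent sum.
Ferrand \cite{Fe} compared the following three bounds\footnote{The opposite
orientation is used in \cite{Fe}, so that all knots there are mirrored.}
and proved that none of them is sharp in general:
\begin{itemize}
\item[a)] $\SL(K)\leq 2g_4(K)-1$,
\item[b)] $\SL(K)\leq e_P(K)$,
\item[c)] $tb(l)\leq e_Y(l)$.
\end{itemize}
Here $g_4$ is the smooth slice genus, and $e_P$, $e_Y$ are the lowest degrees
of the framing variable in the HOMFLY and Kauffman polynomials.

\bigskip

The main problem left is to understand equality in a).
A {\em positive} (resp. {\em negative}) {\em band} in the braid group $B_n$
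is a conjugate of $\sigma_1$ (resp. $\sigma_1^{-1}$).
Let $\nu_n(\beta)$ be the least number of negative bands in a factorization
of $\beta$ into bands of $B_n$. For a link $K$, let $\nu_n(K)$ be the minimum of
$\nu_n(\beta)$ over the $n$-braids with closure $K$.
One calls $K$ {\em quasipositive} if $\nu_n(K)=0$ for some $n$.
A factorization into $k$ bands gives a ribbon surface of Euler characteristic
$n-k$ \cite{Ru1}. Hence, when $K=\hat\beta$ is a knot,
$$(*)\qquad c(\beta)-n\ \leq\ \SL(K)\ \leq\ 2g_4(K)-1\ \leq\
c(\beta)-n+2\nu_n(\beta).$$
In particular a) is sharp for quasipositive knots. The converse is
Problem 1.70 of \cite{K3}. By a theorem of Hayden, it can be phrased as follows:
if a) is sharp for a knot $K$ of braid index $n$, then $\nu_n(K)=0$.

\bigskip

I have not been able to prove or disprove this statement.
What is proved here is that it has no quantitative version, and that the failure
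occurs at the first possible step.

\bigskip

{\bf Theorem 1.} There is an integer $s$ such that, for every $N\geq 1$,
some $4$-braid $\beta$ closes to a knot $K$ of braid index $4$ with the following
properties:
\begin{itemize}
\item[i)] $\nu_4(K)=\nu_4(\beta)\geq N$;
\item[ii)] $\nu_5(K)=\nu_5(\beta\sigma_4)=1$;
\item[iii)] $\SL(K)=e_P(K)=s$, and $2g_4(K)-1$ equals $s$ or $s+2$.
\end{itemize}

\bigskip

So the number of negative bands needed at minimal index is not bounded by any function
of the braid index, the slice genus and the defect in a).
Also, one positive stabilization, which does not change the transverse knot,
can remove all negative bands but one. By a theorem of Orevkov, it can never remove
the last one.

\bigskip

The second result says that such a drop is typical.
Let $\Delta^2$ be the full twist in $B_3$.

\bigskip

{\bf Theorem 2.} There are constants $\eta,C>0$ with the following property.
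Let $w$ be a uniformly random word of length $L$ in
$\sigma_1^{\pm1},\sigma_2^{\pm1}$, and let $K$ be the closure of the $3$-braid
$\beta=\Delta^{2\lfloor \eta L\rfloor}w$. With probability tending to $1$ as $L\to\infty$,
$$\nu_3(K)\geq \eta L \qquad\textrm{and}\qquad
\nu_6(\beta\sigma_3\sigma_4\sigma_5)\leq CL/\log L.$$

\bigskip

\section{Known results.}
\label{known}

\subsection{Sharpness}

\begin{itemize}

\item Inequality a) is due to Rudolph \cite{Ru2}, and b) comes from the
inequality of Morton \cite{Mo} and Franks--Williams \cite{FW}.
See \cite{Fe} for the history of c).

\medskip

\item Rutherford \cite{Rut} proved that equality holds in c) (resp. in
$tb\leq e_P$) if and only if the front has a normal ruling (resp. an oriented
normal ruling). Inequality b) is sharp for closed positive braids
(see \cite{Cr}).

\medskip

\item Iida and Suzuki \cite{IS} proved that Bennequin's bound by the Seifert genus
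is sharp exactly for strongly quasipositive links.
Breen and Zupan \cite{BZ} proved that equality in a) implies quasipositivity for
knots which bound a star-shaped ribbon disk.
The comparison of the defect of these inequalities with a number of negative bands is
the subject of \cite{IK} and \cite{HIK}.

\end{itemize}

\subsection{Braid representatives}

\begin{itemize}

\item Orevkov \cite{Or}: if $\beta\in B_n$ and $\nu_{n+1}(\beta\sigma_n)=0$, then
$\nu_n(\beta)=0$.

\medskip

\item Hayden \cite{Ha}: if $K$ is quasipositive and has braid index $n$, then
$\nu_n(K)=0$.

\medskip

\item Birman and Menasco \cite{BM1}: two $3$-braids with isotopic oriented closures
are conjugate, unless each is conjugate to a braid of the form
$\sigma_1^{p}\sigma_2^{q}\sigma_1^{r}\sigma_2^{\pm1}$ with $p,q,r\in\ZM$.

\medskip

\item The fractional Dehn twist coefficient $\omega:B_n\to\RM$ is homogeneous and
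conjugation invariant. It equals $1$ on the full twist, and
$|\omega(\beta\beta')-\omega(\beta)-\omega(\beta')|\leq1$ (see \cite{Ma}).
There is a constant $r(n)$ such that, if $\omega(\beta)>r(n)$, every $n$-braid with the
same oriented closure as $\beta$ is conjugate to $\beta$.
This is a consequence of \cite{BM2}. See \cite{MN} and \cite{It}, which use the
Dehornoy floor, a quantity at bounded distance from $|\omega|$.

\end{itemize}

\subsection{Commutators}

The methods below are adapted from the study of conjugation invariant norms.

\begin{itemize}

\item Brandenbursky and K\c{e}dra \cite{BK} related such norms on braid groups,
and commutator length, to the slice genus.
The idea that a commutator is short once the support of one entry can be displaced
is found in Burago--Ivanov--Polterovich \cite{BIP}.

\medskip

\item Lemma 2 is a variant of the description of these norms by cancellation
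in \cite{BGKM}. The scale $L/\log L$, obtained by matching subwords with their
inverses, appears in Calegari--Walker \cite{CW}.

\end{itemize}

\bigskip

\section{Removing negative bands with extra strands.}

We write $[g,h]=ghg^{-1}h^{-1}$, and regard $B_n$ as the subgroup of $B_{n+1}$ generated by
$\sigma_1,\dots,\sigma_{n-1}$. The function $\nu_n$ is conjugation invariant and
subadditive.

\bigskip

{\bf Lemma 1.} Write $\beta\in B_n$ as a product in which some factors are bands.
Suppose that erasing some of these bands, $k$ of them negative, leaves $\beta'$.
Then $\nu_n(\beta)\leq\nu_n(\beta')+k$.

\bigskip

{\it Proof.} If $b$ is a band, then $gbh=(gbg^{-1})gh$, and $gbg^{-1}$ is a band of the
same sign. Apply this to each erased band in turn. $\square$

\bigskip

Let $\rho=\sigma_4\sigma_3\sigma_4^{-1}=\sigma_3^{-1}\sigma_4\sigma_3$.
This is a positive band of $B_5$.

\bigskip

{\bf Proposition 1.} Let $g,h\in B_3$ and $j\in\ZM$. Then
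$$\nu_5([g,\sigma_3^j]\,\rho)\leq 1\qquad\textrm{and}\qquad\nu_6([g,h])\leq 18.$$

\bigskip

{\it Proof.} The braid relation gives $\rho\sigma_4\rho^{-1}=\sigma_3$. Therefore
$$[g,\sigma_3^j]\,\rho=g\;\rho\;\sigma_4^{j}\;\rho^{-1}\;g^{-1}\;\rho\;\sigma_4^{-j}.$$
Erase the three bands $\rho^{\pm1}$, only one of which is negative.
What remains is $[g,\sigma_4^j]$, which is trivial because $\sigma_4$ commutes with
$\sigma_1$ and $\sigma_2$.

Next, let $X\in B_6$ be the positive braid with $9$ crossings which exchanges the first three
strands with the last three. It satisfies $X^{-1}\sigma_iX=\sigma_{i+3}$ for $i=1,2$.
So $h'=X^{-1}hX$ commutes with $g$. In
$$[g,h]=g\,X\,h'\,X^{-1}\,g^{-1}\,X\,h'^{-1}\,X^{-1},$$
erase the crossings of the four factors $X^{\pm1}$. Exactly $18$ of them are negative,
and the trivial braid remains. $\square$

\bigskip

\section{A lower bound from the modular group.}

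Let $G=\langle x\mid x^2\rangle * \langle y\mid y^3\rangle\cong PSL_2(\ZM)$.
Since $(xy)(yx)(xy)=x=(yx)(xy)(yx)$, there is a surjective homomorphism
$$\varphi:B_4\to G,\qquad \varphi(\sigma_1)=\varphi(\sigma_3)=xy,\qquad
\varphi(\sigma_2)=yx.$$
A {\em letter} is an element, possibly trivial, of a specified one of the two free factors.
For $g\in G$, let $\|g\|$ be the least number of conjugates of letters with product $g$.
This is subadditive and conjugation invariant, and it is at most $2$ on the image of a band.
A factorization of $\beta$ with $\nu$ negative bands has $c(\beta)+2\nu$ bands. Hence
$$(**)\qquad \|\varphi(\beta)\|\leq 2c(\beta)+4\nu_n(\beta)
\qquad\textrm{for }\beta\in B_n,\ n=3,4.$$

\bigskip

A {\em diagram} for a word is a partition of its letters into {\em blocks} such that:
\begin{itemize}
\item the letters of each block belong to the same factor;
\item there are no positions $i_1<i_2<i_3<i_4$ with $i_1,i_3$ in one block and
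$i_2,i_4$ in another.
\end{itemize}
The second condition says that blocks do not cross. It only depends on the cyclic order.
A block is {\em bad} if the product of its letters is not $1$.
A word which has a diagram without bad blocks represents $1$: some block
consists of consecutive letters, and we can remove it and use induction.

\bigskip

{\bf Lemma 2.} Every word representing $g$ has a diagram with at most $\|g\|$ bad blocks.

\bigskip

{\it Proof.} Let $m=\|g\|$, and start with a word $u_1z_1u_1^{-1}\cdots u_mz_mu_m^{-1}$ for $g$,
where the $z_i$ are letters. Pair each letter of $u_i$ with the corresponding letter of
$u_i^{-1}$, and leave each $z_i$ alone in its block. At most $m$ blocks are bad.

Any other word for $g$ is reached by the following four moves.
Each of them carries a diagram along without increasing the number of bad blocks.
\begin{itemize}
\item Insert a trivial letter. It forms a new block.
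\item Delete a trivial letter. Remove it from its block.
\item Split a letter into two letters of its factor. Both stay in its block.
\item Multiply two adjacent letters of the same factor. Unite their blocks.
No other block separates two adjacent positions, so no crossing is created.
The factors are abelian, so the union can only be bad if one of the two blocks was bad.
$\square$
\end{itemize}

\bigskip

Put $R=xy=\varphi(\sigma_3)$ and $A=xyxyxy^{-1}=\varphi(\sigma_1^2\sigma_2^{-1})$.

\bigskip

{\bf Proposition 2.} For $j\geq 4$, $\ \|[A^j,R^j]\|\geq (j-3)/33$.

\bigskip

{\it Proof.} Reduce cyclically the word
$$(xyxyxy^{-1})^j\ (xy)^j\ (yxy^{-1}xy^{-1}x)^j\ (y^{-1}x)^j.$$
Between the second and third factors, two letters merge into one.
Between the fourth and first factors, five pairs of letters cancel and then two letters merge.
Nothing else happens. The result is a cyclic word $W$ whose letters are nontrivial and
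alternate between the two factors. Apart from the two merged letters, $W$ consists of four arcs
$W_1,W_2,W_3,W_4$, in this order. They are subwords of $A^j,R^j,A^{-j},R^{-j}$, and each has at least
$2j-6$ letters.

Six consecutive letters of $W$ include three letters $y^{\pm1}$. Call the sum of these three
exponents $\pm1$ their {\em weight}. Inside $W_1,W_2,W_3,W_4$ the weight is always
$1,3,-1,-3$ respectively. Inverting a subword changes the sign of its weight.

Let $m=\|[A^j,R^j]\|$, and choose a diagram for $W$ with at most $m$ bad blocks.
Write $W$ around the boundary of a disk. Since the blocks do not cross, we can draw them
as disjoint subdisks, each meeting the boundary circle in small arcs around its letters.
Call the complementary pieces {\em regions}, and call the boundary arcs between
consecutive letters {\em gaps}.
The adjacency graph of blocks and regions is a tree. The degree of a block is its number
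of letters, and the degree of a region is its number of gaps.

No region has degree one, because consecutive letters lie in different factors.
A block of degree one is bad. So the tree has at most $m$ leaves.
It follows that $\sum(d-2)\leq m-2$, the sum being over the vertices of degree $d\geq3$.
The degrees of these vertices therefore add up to at most $3(m-2)$.

Call a letter {\em special} if its block is bad or has degree at least $3$.
Call a gap {\em special} if its region has degree at least $3$.
The total number of special letters and gaps is at most $2m+3(m-2)<5m$.

Suppose that $2j-6\geq 65m$. Then $W_1$ contains $5m$ disjoint subwords of $13$ letters.
One of them, say $v$, contains no special letter and no special gap.
Each letter of $v$ forms a block with one other letter, which is its inverse.
Each gap of $v$ lies in a region with exactly two gaps. So the partners of consecutive
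letters of $v$ are consecutive, in the reverse order, and they spell a subword $v^{-1}$ of $W$.
This subword meets at most two of the four arcs and contains at most one merged letter.
Hence six consecutive letters of it lie in a single arc.
Their weight is $-1$, so this arc is $W_3$. Thus some block has one letter in $W_1$ and the other
in $W_3$.

The same argument, applied to $W_2$, gives a block with one letter in $W_2$ and the other in $W_4$.
These two blocks cross, which is a contradiction. Hence $65m>2j-6$. $\square$

\bigskip

\section{Proof of Theorem 1.}

Fix an integer $M\geq 1$ with $M>r(4)+2$, and put
$\gamma=(\sigma_1\sigma_2\sigma_3)^{4M+1}$ and $\theta=\sigma_1^2\sigma_2^{-1}$.
For even $j\geq0$, define
$$\beta_j=\sigma_3\;\gamma\;[\theta^j,\sigma_3^j]\;\sigma_3^{-1}\ \in B_4.$$
The commutator is a pure braid and $\gamma$ induces a $4$-cycle. So the closure
$K_j$ of $\beta_j$ is a knot. We have $c(\beta_j)=12M+3$. Let $s=12M-1$.

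\bigskip

{\it Four strands.} Since $(\sigma_1\sigma_2\sigma_3)^4$ is the full twist,
$\omega(\gamma)=M+1/4$. A commutator $[g,h]$ is the product of a conjugate of $h$
and of $h^{-1}$, so $|\omega([g,h])|\leq1$. Hence $\omega(\beta_j)>M-2>r(4)$.
By section \ref{known}, every $4$-braid with closure $K_j$ is conjugate to $\beta_j$.
In particular $\nu_4(K_j)=\nu_4(\beta_j)$.
The braid index of $K_j$ is $4$, for otherwise positive and negative stabilizations
would give $4$-braids for $K_j$ with different exponent sums.

Since $\varphi(\gamma)=x$, the element $\varphi(\beta_j)$ is conjugate to $x\,[A^j,R^j]$.
For $j\geq4$, Proposition 2 and $(**)$ give
$(j-3)/33\leq 1+2(12M+3)+4\nu_4(\beta_j)$. Therefore
$$\nu_4(K_j)\ \geq\ \frac{j}{132}-6M-2,$$
and i) holds for all large even $j$.

\bigskip

{\it Five strands.} Since $\sigma_3^{-1}\sigma_4=\rho\,\sigma_3^{-1}$,
$$\beta_j\sigma_4=\sigma_3\;\gamma\;[\theta^j,\sigma_3^j]\,\rho\;\sigma_3^{-1}.$$
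The braid $\gamma$ is positive, so $\nu_5(\beta_j\sigma_4)\leq1$ by Proposition 1.
When $\nu_4(K_j)>0$, Hayden's theorem shows that $K_j$ is not quasipositive, so
$\nu_5(K_j)\geq1$. This proves ii) for all large even $j$.
Applying $(*)$ to $\beta_j\sigma_4$, we also get
$$s\ \leq\ \SL(K_j)\ \leq\ 2g_4(K_j)-1\ \leq\ s+2.$$
As $s$ is odd, $2g_4(K_j)-1$ equals $s$ or $s+2$.

\bigskip

{\it The HOMFLY bound.} Normalize the HOMFLY polynomial by
$a^{-1}P(L_+)-aP(L_-)=zP(L_0)$, with value $(a^{-1}-a)/z$ on the unknot.
For $\beta\in B_4$, let $t(\beta)$ be the coefficient of $a^{c(\beta)-4}$ in $P(\hat\beta)$.
By the skein relation, $t$ extends to a linear form on the Hecke algebra
$$H=\mathbb{Q}(z)[B_4]\,/\,(\sigma_i-\sigma_i^{-1}-z),$$
which has finite dimension over $\mathbb{Q}(z)$.
Let $T$ be left multiplication by
$\theta^2\otimes\sigma_3^2\otimes\theta^{-2}\otimes\sigma_3^{-2}$ on $H^{\otimes4}$.
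Then $t(\beta_{2k})$ is the value of a fixed linear form on
$T^k(1\otimes1\otimes1\otimes1)$.

The operator $T$ is invertible. By the Cayley--Hamilton theorem, the sequence
$t(\beta_{2k})$ satisfies a linear recurrence which can be run backwards.
If it vanished for all large $k$, it would vanish for $k=0$.
But $\beta_0$ is conjugate to a positive braid, so $t(\beta_0)\neq0$.
Hence $t(\beta_j)\neq0$ for infinitely many even $j$.
For these $j$ we have $e_P(K_j)\leq s$, and b) gives $\SL(K_j)=e_P(K_j)=s$.
Any sufficiently large such $j$ satisfies i), ii) and iii). $\square$

\bigskip

\section{Proof of Theorem 2.}

An event will be called {\em likely} if its probability tends to $1$ as $L\to\infty$.
For instance, $|c(w)|\leq L^{2/3}$ is likely.

\bigskip

{\it Three strands.} Let $Q$ be the average of the four translation operators on
$\ell^2(G)$ by the elements $\varphi(\sigma_1^{\pm1})$, $\varphi(\sigma_2^{\pm1})$.
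These elements generate the non-amenable group $G$. By Kesten's theorem \cite{Ke},
the norm $\lambda$ of $Q$ is less than $1$.

Replacing each generator in $w$ by its two-letter image gives a word for
$\varphi(w)$. Moreover $\varphi(w)=\varphi(\beta)$, because $\varphi(\Delta^2)=x^2=1$.
Suppose that $\|\varphi(w)\|\leq m$, where $m\leq L$. Take a diagram as in Lemma 2, and
change one letter in each bad block so that no block is bad. The new word represents $1$.
So there are $m$ positions of $w$ such that the product becomes $1$ when the images of the
generators at these positions are replaced by suitable two-letter words.
Each replacement has one letter in each factor, so there are at most $12$ possibilities for it.

Fix the positions and the replacements. The probability that the product is $1$ is a
matrix coefficient of a product of $L-m$ copies of $Q$ and $m$ unitary operators.
It is therefore at most $\lambda^{L-m}$. Hence
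$$\mathrm{Prob}\,(\|\varphi(w)\|\leq m)\ \leq\ \binom{L}{m}12^m\lambda^{L-m}.$$
For a small enough $\varepsilon>0$ and $m=\lfloor\varepsilon L\rfloor$, the right hand side
tends to $0$. Put $\eta=\varepsilon/100$. It is then likely that
$\|\varphi(\beta)\|>\varepsilon L$ and $0\leq c(\beta)\leq7\eta L$.
In this case $(**)$ gives $\nu_3(\beta)\geq 20\eta L$.

To pass from $\beta$ to $K$, we exclude the exceptional braids of Birman and Menasco.
Suppose that $\beta$ is conjugate to
$$\sigma_1^p\sigma_2^q\sigma_1^r\sigma_2^{\pm1}
=\sigma_1^p\,(\sigma_1\sigma_2)\,\sigma_1^q\,(\sigma_1\sigma_2)^{-1}\,\sigma_1^r\,\sigma_2^{\pm1}.$$
Erasing five letters, at most three of them negative, leaves $\sigma_1^{p+q+r}$.
So $\nu_3(\beta)\leq|c(\beta)|+4$, which contradicts the previous estimates when $L$ is large.
Thus it is likely that all $3$-braids with closure $K$ are conjugate to $\beta$, and that
$\nu_3(K)\geq\eta L$.

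\bigskip

{\it Six strands.} Let $\ell=\lfloor\frac12\log_4L\rfloor$ and $k=\lfloor L/\ell\rfloor$.
Cut $w$ into $k$ pieces of length $\ell$ and a shorter remainder.
A piece equal to its own formal inverse is a trivial braid, and we discard it.
Match as many as possible of the other pieces in pairs $\{v,v^{-1}\}$.

For a given $v$, the number of pieces equal to $v$ minus the number equal to $v^{-1}$
has mean $0$ and variance $2k4^{-\ell}$. So the expected number of unmatched pieces is at most
$$\tfrac12\,4^{\ell}\sqrt{2k4^{-\ell}}\ \leq\ \sqrt{k4^\ell}\ \leq\ L^{3/4}.$$
By Markov's inequality, it is likely that the unmatched pieces and the remainder have
at most $L^{9/10}$ letters in all.

A matched pair can be removed at the cost of one commutator of elements of $B_3$, because
$$f\,v\,g\,v^{-1}\,h=[fvf^{-1},fgf^{-1}]\;fgh.$$
So $w$ is a product of at most $k/2$ such commutators and a word of length at most $L^{9/10}$.
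The other factors of $\beta\sigma_3\sigma_4\sigma_5$ are positive. By Proposition 1,
$$\nu_6(\beta\sigma_3\sigma_4\sigma_5)\ \leq\ 9k+L^{9/10}\ \leq\ CL/\log L$$
for a suitable constant $C$. $\square$

\bigskip

{\bf Corollary.} Take $L$ even and condition on $K$ being a knot. It is likely that $K$ is
not quasipositive, although a) is asymptotically sharp for $K$:
$$\frac{2g_4(K)-1}{\SL(K)}=1+O(1/\log L).$$

\bigskip

{\it Proof.} For even $L$, the probability that $K$ is a knot tends to $2/3$, so likely events
remain likely. It is likely that all $3$-braids for $K$ are conjugate and that $\nu_3(K)>0$.
Then $K$ has braid index $3$, and it is not quasipositive by Hayden's theorem.
It is also likely that $c(\beta)\geq5\eta L$. Now apply $(*)$ to $\beta\sigma_3\sigma_4\sigma_5$.
$\square$

\bigskip

{\bf Question.} Which of its two possible values does $g_4(K_j)$ take when $j$ is large compared
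with $M$? If Problem 1.70 of \cite{K3} has a positive answer, it is the larger one,
however many full twists are present. A single non-quasipositive $K_j$ with the smaller value would be a
counterexample.

\end{document}
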